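\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The sharp grid condition for threshold dynamics]{The sharp grid condition for threshold approximations of motion by mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the threshold scheme of Merriman, Bence and Osher, run on a Cartesian grid with no subgrid information, converges to motion by mean curvature. The accepted requirement on the grid spacing $h$ and the time step $\tau$ is $h\ll\tau$. We prove, in every dimension $d\ge2$, that the scheme converges for all initial data if and only if $h\ll\tau^{3/4}$, although consistency can fail in the new range. In the plane we also find the remaining limits. For $h\sim\tau^{3/4}$ the front follows an isotropic nonlinear curvature flow with a pinning threshold, and for $h\gg\tau^{3/4}$ it does not move. The results also cover the iterated median filter and the majority vote automaton.
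\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is about how fine a grid must be for threshold dynamics to produce motion by mean curvature. The algorithm stores one bit at each node of $h\Z^d$. In each step it averages these bits over a distance $r\sim\sqrt\tau$ and rounds the result. We regard it as a monotone wide stencil scheme whose outcome is decided by the few nodes that align with the front. This leads to a necessary and sufficient condition for convergence to the viscosity solution.

\subsection{Background}\label{sec:background}

Threshold dynamics was proposed by Merriman, Bence and Osher~\cite{MBO} and has become a standard method for moving interfaces. When space is kept continuous, its convergence was proved by Evans~\cite{Evans} and by Barles and Georgelin~\cite{BG}, and for general kernels by Ishii, Pires and Souganidis~\cite{IPS}. Median schemes~\cite{Oberman} and the majority vote automaton~\cite{GG} belong to the same family.

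On a grid the front can become stuck. The usual explanation is that it travels a distance of order $\tau$ in one step, and that rounding erases a displacement smaller than $h$. This gives the requirement $h\ll\tau$~\cite{MBO,Ruuth}, which has motivated methods that retain subgrid information~\cite{ERT,Ruuth}.

The closest earlier work is the analysis of the fully discrete planar scheme by Misiats and Yip~\cite{MY}. They obtain motion by mean curvature for $h\ll\tau$. They describe $h\sim\tau$ as a critical regime with an anisotropic velocity, and $h\gg\tau$ as a regime of complete pinning. Laux and Lelmi~\cite{LL} prove convergence on sufficiently dense random geometric graphs. To our knowledge, convergence on a grid has not been proved for any $\tau\lesssim h$, and the exact range of validity of the algorithm has remained open.

\subsection{Contribution of this work}\label{sec:contribution}

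We show that the limit on a fixed time interval is governed not by $h/\tau$ but by
\[ \eta = h^2/r^3 \sim h^2/\tau^{3/2}. \]
\begin{itemize}
\item In every dimension, the scheme converges to motion by mean curvature for all initial data, and past singularities, if and only if $\eta\to0$ (Theorems~\ref{thm:converge} and~\ref{thm:sharp}). This includes $\tau\sim h$, and also time steps for which the front advances a vanishing fraction of a cell per step.
\item In the plane, if $\eta\to\eta_0\in(0,\infty)$, the limiting normal velocity is $\eta_0\,g(\kappa/\eta_0)$, where $\kappa$ is the curvature. The function $g$ vanishes near zero and does not depend on the orientation of the front (Theorem~\ref{thm:critical}).
\item In the plane, if $\eta\to\infty$, there is no motion (Theorem~\ref{thm:sharp}).
\end{itemize}
The transition therefore occurs at $\tau\sim h^{4/3}$. The same time scale appears in the convex peeling of a grid~\cite{EHN,RRS}.

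Our approach resembles the idea behind the meshfree schemes of Froese~\cite{Froese}. A monotone scheme need not be exact on quadratics. It can resolve an arbitrary direction using whichever nodes lie within a search radius $r$ and within a small angle $d\theta$ of that direction. Froese produces such nodes by inscribing a ball of radius $h$ in the resulting wedge, which is possible when $r\,d\theta\gg h$.

Thresholding makes this selection automatically. The votes of two opposite nodes cancel unless they lie within an angle $d\theta\sim r$ of the tangent plane. The inscribed ball then gives $r^2\gg h$, which is the classical condition. We show that on a grid it is enough for the \emph{area} $r^2d\theta$ of the wedge to be much larger than $h^2$. The aligned nodes are then well distributed, except for normals close to certain rational directions. At those normals the scheme can be inconsistent, so the theorem of Barles and Souganidis~\cite{BS} does not apply. However, the exceptional normals form well separated clusters, and a test function can be modified on an intermediate scale to deal with the nearest one.

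Several other tools are borrowed. The quartic penalisation is that of~\cite{BG}; see also~\cite{GSS} for equations with finitely many singular directions. The pinning argument uses the energy of a threshold network~\cite{GFP}, whose continuum form appears in~\cite{EO}. In the critical regime we use a cell problem for a parabola as in~\cite{CS}, a dichotomy on the size of a contact set in the spirit of~\cite{CSW}, and the space of lattices as in~\cite{MS}.

\subsection{Contents}\label{sec:contents}

Section~\ref{sec:weak} introduces the limiting equations and the scheme. Section~\ref{sec:grid} proves the sharp convergence criterion, and section~\ref{sec:critical} treats the critical regime. Section~\ref{sec:examples} applies the results to the standard implementations. Section~\ref{sec:conclusions} records what is left open.

\section{Weak Solutions}\label{sec:weak}

Fronts moving by curvature can develop singularities, so we represent them as level sets of a viscosity solution.

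\subsection{Viscosity solutions}\label{sec:visc}

For $p\ne0$ and a symmetric matrix $X$, let $F(p,X)=\tr X-p^TXp/\abs{p}^2$. Motion by mean curvature corresponds to
\begin{equation}\label{eq:MCF} u_t=F(\nabla u,D^2u). \end{equation}
This is the case $g(\kappa)=\kappa$ of
\begin{equation}\label{eq:G} u_t=\abs{\nabla u}\,g(\kappa[u]),\qquad \kappa[u]=F(\nabla u,D^2u)/\abs{\nabla u}. \end{equation}
Here $g$ is non-decreasing and $\abs{g(\kappa)}\le C\abs{\kappa}$. It may have jumps, and $g(\kappa\pm)$ denote its one-sided limits.

\begin{definition}[Viscosity solution]\label{def:visc}
A continuous function $u$ is a \emph{subsolution} of~\eqref{eq:G} if the following hold at every local maximum of $u-\phi$ with $t>0$, for every smooth $\phi$:
\[ \phi_t\le\abs{\nabla\phi}g(\kappa[\phi]+)\ \text{ if }\nabla\phi\ne0,\qquad \phi_t\le0\ \text{ if }\nabla\phi=0\text{ and }D^2\phi=0. \]
\emph{Supersolutions} are defined using minima, reversed inequalities and $g(\kappa[\phi]-)$. A \emph{solution} is both.
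\end{definition}

For~\eqref{eq:MCF} this is equivalent to the usual definition~\cite{BG}.

\begin{theorem}[Well-posedness~\cite{CGG,ES,GGIS}]\label{thm:unique}
For bounded, uniformly continuous initial data on $\R^d$, equation~\eqref{eq:MCF} has exactly one bounded, uniformly continuous solution.
\end{theorem}

In the plane, jumps of $g$ do not destroy uniqueness.

\begin{lemma}[Comparison]\label{lem:compare}
Let $u,v$ be continuous on $\R^2\times[0,t_1]$ with compact support. If $u$ is a subsolution of~\eqref{eq:G} for $0<t<t_1$, $v$ is a supersolution there, and $u\le v$ at $t=0$, then $u\le v$.
\end{lemma}

\begin{proof}
Otherwise, for small $\gamma>0$ and then small $\epsilon>0$, the function
\[ u(x,t)-v(y,s)-\frac{\abs{x-y}^4+(t-s)^2}{\epsilon}-\frac{\gamma}{t_1-t} \]
has a positive maximum with $t,s\in(0,t_1)$. Put $a=2(t-s)/\epsilon$ and $\gamma'=\gamma/(t_1-t)^2$. If $x=y$, then $a+\gamma'\le0\le a$, which is impossible.

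If $x\ne y$, let $p=4\abs{x-y}^2(x-y)/\epsilon$ and let $\xi$ be a unit vector orthogonal to $p$. The theorem on sums~\cite[Theorem~3.2]{CIL} gives matrices $X,Y$ such that $z^TXz-\tilde z^TY\tilde z\le C\abs{z-\tilde z}^2$ for all $z,\tilde z$, and
\[ a+\gamma'\le\abs{p}g(\kappa_1+),\qquad a\ge\abs{p}g(\kappa_2-), \]
where $\kappa_1=\xi^TX\xi/\abs p$ and $\kappa_2=\xi^TY\xi/\abs p$. Taking $z=\xi$ and $\tilde z=(1+\delta)\xi$ gives $\kappa_1-(1+\delta)^2\kappa_2\le C\delta^2/\abs p$ for all real $\delta$. Hence $\kappa_1<\kappa_2$ or $\kappa_1=\kappa_2=0$. In both cases $g(\kappa_1+)\le g(\kappa_2-)$, a contradiction.
\end{proof}

\subsection{Threshold schemes}\label{sec:scheme}

We consider a sequence of grids $h\Z^d$, radii $r$ and weights $w:h\Z^d\to[0,\infty)$. They depend on an index $n$, which we usually suppress. Limits are taken as $n\to\infty$, and estimates are asserted for large $n$. Throughout, $r\to0$ and $h/r\to0$.

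The weights approximate a fixed non-increasing profile $k:[0,\infty)\to[0,\infty)$, with $k(s)\le C_0e^{-s}$ and $k(s_0)>0$ for some $s_0\in(0,1]$. Precisely, we assume
\begin{equation}\label{eq:weights}
w(z)=w(-z),\qquad w(z)\le C_0e^{-\abs z/r},\qquad \sup_{z\in h\Z^d}\abs{w(z)-k(\abs z/r)}\to0.
\end{equation}
The time step is
\[ \tau=\beta r^2,\qquad \beta=\frac{\int_{\R^{d-1}}k(\abs y)\abs y^2\,dy}{2(d-1)\int_{\R^{d-1}}k(\abs y)\,dy}. \]

One step of the scheme replaces $E\subset h\Z^d$ by the set of nodes $x$ with $\sum_{x+z\in E}w(z)\ge\frac12\sum_zw(z)$. Applying this rule to every superlevel set of a function gives the weighted median
\[ Tu(x)=\sup\Big\{\lambda:\sum_{u(x+z)\ge\lambda}w(z)\ge\tfrac12\sum_zw(z)\Big\}. \]
We use this formula at all $x\in\R^d$; values on the grid depend only on values on the grid. Given bounded, uniformly continuous data $u^0$, set
\[ u_n(x,t)=T^{\lfloor t/\tau\rfloor}u^0(x). \]
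Starting from the nodes where $u^0\ge0$, the one-bit algorithm produces exactly the nodes where $u_n\ge0$.

The operator $T$ is monotone and commutes with translations of $\R^d$. It satisfies $T(H\circ u)=H\circ Tu$ for continuous non-decreasing $H$. In particular, it does not increase distances in the maximum norm or moduli of continuity. We estimate it using the vote count $\sigma=\sum_zw(z)\sgn(u(x+z)-\lambda)$:
\begin{equation}\label{eq:vote}
\sigma<0\ \Rightarrow\ Tu(x)\le\lambda,\qquad \sigma>0\ \Rightarrow\ Tu(x)\ge\lambda.
\end{equation}
The operator $u\mapsto-T(-u)$ has all the same properties. Thus each one-sided statement in section~\ref{sec:grid} has a mirror image with the same proof.

\section{Threshold Dynamics on a Grid}\label{sec:grid}

We first prove estimates that hold for every orientation of the front. We then study the nodes aligned with the front and deduce the convergence criterion.

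\subsection{Notation}\label{sec:notation}

\begin{itemize}
\item $\eta=h^2/r^3$.
\item $x=(x',x_d)$ with $x'\in\R^{d-1}$, and $B_\rho$ is the closed ball of radius $\rho$ about $0$.
\item For a unit vector $\nu$, $O_\nu$ is a rotation taking $e_d$ to $\nu$. The \emph{stretched coordinates} $\zeta$ of $z$ are given by $z=O_\nu(r\zeta',r^2\zeta_d)$.
\item $\Lambda_\nu$ is the grid in stretched coordinates, a lattice of covolume $h^d/r^{d+1}$.
\item $\abs{a\wedge b}=(\abs a^2\abs b^2-(a\cdot b)^2)^{1/2}$.
\item $m(\nu)=h^{-1}\min\{r\abs{q\wedge\nu}+r^2\abs q: q\in\Z^d\setminus\{0\}\}$. A sequence of directions is \emph{resonant} if $m$ is bounded along it.
\item $\chi(a,b)=\frac12(\sgn(b+a)+\sgn(b-a))$. This equals $\sgn b$ if $\abs a<\abs b$ and vanishes if $\abs a>\abs b$. Always $b\chi(a,b)\ge0$.
\end{itemize}
If $u(x+z)-\lambda=a(z)+b(z)$ with $a$ odd and $b$ even, pairing $z$ with $-z$ gives
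\begin{equation}\label{eq:pair} \sigma=\sum_zw(z)\chi(a(z),b(z)). \end{equation}
For smooth $u$, this is the statement that only aligned nodes vote.

\subsection{Stability}\label{sec:stability}

\begin{lemma}[Speed Bound]\label{lem:speed}
Suppose that $u(x+z)-u(x)\le p\cdot z+M_1\abs z^2+M_2\abs z^4$ for all $z$, where $M_1,M_2\ge0$. Then
\[ Tu(x)-u(x)\le C(M_1r^2+M_2r^4), \]
with $C$ depending only on $d$, $k$ and $C_0$.
\end{lemma}

\begin{proof}
Since $\abs z^2\le r^2+\abs z^4/r^2$, monotonicity and scaling reduce the claim to $x=0$ and $u(z)=p\cdot z+\abs z^4$. Take $\lambda=L^4r^4$ with an integer $L\ge2$. Let $N\ge1$ be the number of nodes in the symmetric convex body
\[ D=\{z:\abs z\le s_0r,\ \abs{p\cdot z}\le r^4\}. \]
These nodes contribute at most $-Nk(s_0)/2$ to~\eqref{eq:pair}.

A positive term requires $\abs z>Lr$ and $\abs{p\cdot z}\le\abs z^4$. If also $(i-1)r<\abs z\le ir$, then $z\in(i^4/s_0)D$. By comparing volumes, $tD$ is covered by at most $(4t+1)^d$ translates of $\frac12D$. Each translate contains at most $N$ nodes, since their differences lie in $D$. Therefore
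\[ \sigma\le N\Big(-\tfrac12k(s_0)+C_0\sum_{i>L}e^{1-i}(4i^4/s_0+1)^d\Big). \]
This is negative for a large fixed $L$, and~\eqref{eq:vote} applies.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Every subsequence of $u_n$ has a further subsequence converging locally uniformly to a bounded, uniformly continuous $u$ with $u(\cdot,0)=u^0$.
\end{lemma}

\begin{proof}
The functions $u_n(\cdot,t)$ inherit the bounds and the modulus of continuity of $u^0$. For $\epsilon>0$ there is $M$ with $\abs{u^0(y)-u^0(x)}\le\epsilon+M\abs{y-x}^2$. Applying Lemma~\ref{lem:speed} repeatedly to these paraboloids gives
\[ \|T^{i+j}u^0-T^iu^0\|_\infty\le\|T^ju^0-u^0\|_\infty\le\epsilon+CMj\tau. \]
The Arzel\`a--Ascoli argument completes the proof.
\end{proof}

Let $v_n$ be uniformly bounded functions and $p_n$ a bounded sequence of vectors. We say that $(p_n,X)$ \emph{touches $v_n$ from above at $x_n$} if, for some $\rho>0$ independent of $n$,
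\[ v_n(x_n+z)-v_n(x_n)\le p_n\cdot z+\tfrac12z^TXz\qquad\text{for }\abs z\le\rho. \]
In that case there is $M$, independent of $n$, such that for all $z\in\R^d$
\begin{equation}\label{eq:global}
v_n(x_n+z)-v_n(x_n)\le f_n(z):=p_n\cdot z+\tfrac12z^TXz+M\frac{\abs z^4}{1+\abs z^2}.
\end{equation}

The next lemma removes the time variable and turns the test surface into a graph.

\begin{lemma}[Reduction]\label{lem:reduce}
Let $u_n\to u$ locally uniformly, and let $u-\phi$ have a local maximum at $(x_0,t_0)$ with $t_0>0$. Derivatives of $\phi$ are evaluated at this point.
\begin{enumerate}
\item[(a)] If $\nabla\phi=0$ and $D^2\phi=0$, then $\phi_t\le0$.
\item[(b)] If $p=\nabla\phi\ne0$, take orthonormal coordinates centred at $x_0$ with last axis along $p$. Let $\alpha<\phi_t/\abs p$, and let $A>D^2_{x'}\phi/\abs p$ be symmetric. Then there are $\rho>0$ and uniformly bounded continuous functions $v_n$, converging locally uniformly to some $v$, such that
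\begin{gather}
v(x)-x_d-\tfrac12x'^TAx'\ \text{ has a strict maximum over $B_{2\rho}$ at }0,\label{eq:V1}\\
T^jv_n\ge v_n+\alpha j\tau\ \text{ on $B_{2\rho}$, for each fixed $j$ and all large }n.\label{eq:V2}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (b). Subtracting constants and dividing by $\abs p$, we may assume $u=\phi=0$ at $(0,t_0)$ and $\abs p=1$. Let $H(y)=(1-e^{-Ky})/K$. The spatial Hessian of $H(\phi)$ is $D^2\phi-Kpp^T$, which is less than $\diag(A,0)$ for large $K$. Put $\psi(t)=\phi_t\,(t-t_0)+K'(t-t_0)^2$. For large $K'$ and small $\delta\in(0,t_0)$,
\[ H(u)-x_d-\tfrac12x'^TAx'-\psi(t) \]
has a strict maximum over $\{\abs x\le\delta,\ \abs{t-t_0}\le\delta\}$ at $(0,t_0)$, and $\psi'\ge\alpha$ there. Define
\[ v_n(x)=\max\{H(u_n(x,t))-\psi(t): t\in\tau\Z,\ \abs{t-t_0}\le\delta\}. \]
These functions converge locally uniformly, and~\eqref{eq:V1} holds if $2\rho\le\delta$. For small $\rho$, large $n$ and $x\in B_{2\rho}$, any maximising $t$ lies within $\delta/2$ of $t_0$. Then
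\[ v_n(x)+\psi(t)=T^j\big[H(u_n(\cdot,t-j\tau))\big](x)\le T^jv_n(x)+\psi(t-j\tau), \]
which gives~\eqref{eq:V2}.

In case (a), $u-\epsilon\abs{x-x_0}^2-\psi(t)$ has a strict local maximum for each $\epsilon>0$, provided $K'$ is large. The same construction with $H(y)=y$ gives~\eqref{eq:V2} near $x_0$ for any $\alpha<\phi_t$. At the maxima of $v_n-\epsilon\abs{x-x_0}^2$ near $x_0$, a pair $(p_n,2\epsilon I)$ touches $v_n$ from above. By~\eqref{eq:global} and Lemma~\ref{lem:speed}, $\alpha\tau\le C(\epsilon r^2+Mr^4)$. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Existence of aligned stencils}\label{sec:existence}

We now give an analogue of the inscribed ball argument of~\cite{Froese}.

\begin{lemma}[Existence of Stencil]\label{lem:stencil}
Every point of $\R^d$ lies within $3d/(2m(\nu))$ of $\Lambda_\nu$.
\end{lemma}

\begin{proof}
The dual lattice of $\Lambda_\nu$ consists of the vectors $h^{-1}\big(r(O_\nu^Tq)',\,r^2q\cdot\nu\big)$ with $q\in\Z^d$. Since $r\le1$ and $\abs q\le\abs{q\wedge\nu}+\abs{q\cdot\nu}$, its nonzero vectors have length at least $m(\nu)/3$. By the transference theorem~\cite{Ban}, the covering radius of a lattice times the length of the shortest nonzero dual vector is at most $d/2$.
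\end{proof}

\begin{lemma}[Consistency Away from Resonance]\label{lem:consistent}
Let $(p_n,X)$ touch $v_n$ from above at $x_n$, with $p_n\to p\ne0$. If $\nu_n=p_n/\abs{p_n}$ satisfies $m(\nu_n)\to\infty$, then
\[ \limsup\,\tau^{-1}(Tv_n-v_n)(x_n)\le F(p,X). \]
\end{lemma}

\begin{proof}
Fix $\lambda>\beta F(p,X)$. By~\eqref{eq:global} it suffices to show that $Tf_n(0)\le\lambda r^2$ for large $n$. We may assume that $O_{\nu_n}$ converges. In stretched coordinates, $r^{-2}f_n=\abs{p_n}\zeta_d+b_n(\zeta)$. Here $b_n$ is even, $\abs{b_n}\le C\abs z^2/r^2$, and $b_n$ converges locally uniformly to $b(\zeta')=\frac12\zeta'^TX'\zeta'$, where $\tr X'=F(p,X)$. The vote count is
\[ \sigma_n=\sum_{\zeta\in\Lambda_{\nu_n}}w(z)\,\chi\big(\abs{p_n}\zeta_d,\,b_n(\zeta)-\lambda\big). \]
A nonzero term has $\abs{\zeta_d}\le C(1+\abs z^2/r^2)$ and $\abs{\zeta'}\le\abs z/r$. By~\eqref{eq:weights}, it is bounded by $C\exp(-c\abs\zeta^{1/2})$.

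Extend each term as a constant on its Voronoi cell. The diameters of the cells tend to zero by Lemma~\ref{lem:stencil}, and $k$ has at most countably many discontinuities. Dominated convergence gives
\begin{align*}
\frac{h^d}{r^{d+1}}\,\sigma_n&\to\int_{\R^d}k(\abs{\zeta'})\,\chi\big(\abs p\zeta_d,\,b(\zeta')-\lambda\big)\,d\zeta\\
&=\frac2{\abs p}\big(\beta F(p,X)-\lambda\big)\int_{\R^{d-1}}k(\abs{\zeta'})\,d\zeta'<0.
\end{align*}
Now apply~\eqref{eq:vote}.
\end{proof}

Since $m\ge r^2/h$, there is no resonance when $h\ll\tau$. The weaker condition $\eta\to0$ allows resonances but keeps them apart.

\begin{lemma}[Isolation of Resonances]\label{lem:isolate}
Suppose that $\eta\to0$ and that $\nu_n$ is resonant. There are lengths $\ell\to0$, with $r/\ell\to0$, that have the following property. If $\tilde\nu_n$ are unit vectors and $\abs{\tilde\nu_n-\nu_n}/\ell$ is bounded above and away from zero, then $m(\tilde\nu_n)\to\infty$.
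\end{lemma}

\begin{proof}
Let $q$ attain the minimum defining $m(\nu_n)$. Then $q$ is primitive, $\abs q\le Ch/r^2$ and $\abs{q\wedge\nu_n}\le Ch/r$. Set
\[ \ell=\eta^{-1/4}\frac{h}{r\abs q},\qquad\text{so that}\qquad C^{-1}\eta^{-1/4}r\le\ell\le\eta^{1/4}r^{1/2}. \]
The sine of the angle between two lines satisfies the triangle inequality, and for $q$ and $\nu_n$ it is $o(\ell)$. Hence $\abs{q\wedge\tilde\nu_n}$ is comparable to $\abs q\ell=\eta^{-1/4}h/r$.

Suppose that $m(\tilde\nu_n)$ is bounded along a subsequence, with minimiser $\tilde q$. The same triangle inequality gives
\[ \abs{q\wedge\tilde q}\le\abs q\abs{\tilde q\wedge\tilde\nu_n}+\abs{\tilde q}\abs{q\wedge\tilde\nu_n}\le C\,\frac h{r^2}\,\frac hr\,(1+\eta^{-1/4})=C(\eta+\eta^{3/4}). \]
As $\abs{q\wedge\tilde q}^2$ is an integer, it vanishes for large $n$. So $\tilde q$ is a nonzero integer multiple of $q$. But then $m(\tilde\nu_n)\ge r\abs{q\wedge\tilde\nu_n}/h\ge c\eta^{-1/4}$, a contradiction.
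\end{proof}

\subsection{Convergence to motion by mean curvature}\label{sec:convergence}

\begin{theorem}[Convergence]\label{thm:converge}
Let $d\ge2$, assume~\eqref{eq:weights}, and suppose that $h^2/r^3\to0$. For every bounded, uniformly continuous $u^0$, the functions $u_n$ converge locally uniformly on $\R^d\times[0,\infty)$ to the solution of~\eqref{eq:MCF} with initial data $u^0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:unique}, Lemma~\ref{lem:compact} and symmetry, it suffices to show that every subsequential limit is a subsolution. By Lemma~\ref{lem:reduce}, it is enough to deduce $\alpha\le\tr A$ from~\eqref{eq:V1}--\eqref{eq:V2}. We pass to subsequences freely.

Let $x_n$ maximise $v_n(x)-x_d-\frac12x'^TAx'$ over $B_{2\rho}$. Then $x_n\to0$ and $s_n:=Ax_n'\to0$. The pair $((s_n,1),\diag(A,0))$ touches $v_n$ from above at $x_n$. Let $\nu_n$ be the direction of $(s_n,1)$. If $m(\nu_n)$ is unbounded, Lemma~\ref{lem:consistent} and~\eqref{eq:V2} finish the proof.

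Otherwise, take $\ell$ from Lemma~\ref{lem:isolate}. Fix $\epsilon>0$ and put $A_\epsilon=A+\epsilon I$. For $x_n+z\in B_{2\rho}$ and $\xi\in\R^{d-1}$, define
\[ \Phi(z,\xi)=v_n(x_n+z)-v_n(x_n)-z_d-s_n\cdot z'-\tfrac12(z'-\xi)^TA_\epsilon(z'-\xi)-\frac{\abs\xi^4}{\ell^2}. \]
The first four terms add up to at most $\frac12z'^TAz'$, so
\[ \Phi(z,\xi)\le-\tfrac\epsilon4\abs{z'}^2+C_\epsilon\abs\xi^2-\abs\xi^4/\ell^2. \]
Since $\Phi(0,0)=0$, the maximum is attained at a point $(z_n,\xi_n)$ with $\abs{z_n'}+\abs{\xi_n}\le C_\epsilon\ell$. The inequality $\Phi(z_n,\xi_n)\ge0$ and~\eqref{eq:V1} then force $y_n:=x_n+z_n\to0$. The optimality conditions in $\xi$ give
\begin{equation}\label{eq:optimal}
A_\epsilon(z_n'-\xi_n)=4\abs{\xi_n}^2\xi_n/\ell^2,\qquad A_\epsilon\ge-12\,(\abs{\xi_n}/\ell)^2I.
\end{equation}
Put $\tilde s_n=s_n+4\abs{\xi_n}^2\xi_n/\ell^2$. We may assume that $\abs{\xi_n}/\ell$ converges.

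\emph{Case 1: the limit is positive.} Varying $z$ with $\xi=\xi_n$ fixed shows that the pair $((\tilde s_n,1),\diag(A_\epsilon,0))$ touches $v_n$ from above at $y_n$. Since $\abs{\tilde s_n-s_n}$ is comparable to $\ell$, Lemma~\ref{lem:isolate} applies to the direction of $(\tilde s_n,1)$. Lemma~\ref{lem:consistent} and~\eqref{eq:V2} give $\alpha\le\tr A_\epsilon$.

\emph{Case 2: the limit is zero.} Then $A_\epsilon\ge0$ by~\eqref{eq:optimal}. For $\abs z\le\rho$, the inequality $\Phi(z_n+z,\xi_n+z')\le\Phi(z_n,\xi_n)$ reads
\begin{align*}
v_n(y_n+z)-v_n(y_n)&\le z_d+s_n\cdot z'+\ell^{-2}\big(\abs{\xi_n+z'}^4-\abs{\xi_n}^4\big)\\
&\le z_d+\tilde s_n\cdot z'+C\ell^{-2}\big(\abs{\xi_n}^2\abs z^2+\abs z^4\big).
\end{align*}
The final bound also holds for $\abs z>\rho$ and large $n$, because $v_n$ is bounded and $\ell\to0$. Lemma~\ref{lem:speed} and~\eqref{eq:V2} give
\[ \alpha\tau\le Cr^2\,\frac{\abs{\xi_n}^2+r^2}{\ell^2}=o(\tau). \]
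Thus $\alpha\le0\le\tr A_\epsilon$.

In both cases $\alpha\le\tr A_\epsilon$, and we let $\epsilon\to0$.
\end{proof}

\subsection{Pinning}\label{sec:pinning}

\begin{lemma}[Pinning]\label{lem:pin}
Let $2\le l\le d$, and let $u^0$ depend only on the first $l$ grid coordinates. There is $C$, depending only on $d$, $k$ and $C_0$, such that with $R=Cr^{l+1}/h^l$,
\[ \min_{x+B_R}u^0\le T^ju^0(x)\le\max_{x+B_R}u^0\qquad\text{for all $x$ and all }j\ge0. \]
\end{lemma}

\begin{proof}
On such functions $T$ acts as the $l$-dimensional scheme with weights $\bar w(z)=\sum_{y\in h\Z^{d-l}}w(z,y)$. By~\eqref{eq:weights},
\[ \bar w(0)\ge c(r/h)^{d-l},\qquad \sum_z\bar w(z)\abs z/h\le C(r/h)^{d+1}. \]
For finite $E\subset h\Z^l$, let $P(E)=\sum_{x\in E}\sum_{y\notin E}\bar w(x-y)$. A cube of $N^l$ nodes has $P\le CN^{l-1}(r/h)^{d+1}$. Starting from this cube, delete one at a time any node $x\in E$ with
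\[ \sum_{y\in E}\bar w(x-y)\le\sum_{y\notin E}\bar w(x-y). \]
Each deletion changes $P$ by $\sum_{y\in E\setminus\{x\}}\bar w(x-y)-\sum_{y\notin E}\bar w(x-y)\le-\bar w(0)$. So at most $CN^{l-1}(r/h)^{l+1}$ nodes are deleted.

If $N$ is a large multiple of $(r/h)^{l+1}$, the process stops at a non-empty set $E_*$ of diameter at most $R$. Each node of $E_*$ receives more than half of its total weight from $E_*$. By~\eqref{eq:vote}, a constant upper or lower bound that holds on a translate of $E_*$ is preserved there by $T$. Choose a translate containing $(x_1,\dots,x_l)$.
\end{proof}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d\ge2$ and assume~\eqref{eq:weights}.
\begin{enumerate}
\item[(a)] If $h^2/r^3\not\to0$, the conclusion of Theorem~\ref{thm:converge} fails for some $u^0$.
\item[(b)] If $h^d/r^{d+1}\to\infty$, then $u_n(x,t)\to u^0(x)$ uniformly in $x$ and $t$, for every bounded, uniformly continuous $u^0$.
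\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is Lemma~\ref{lem:pin} with $l=d$. For (a), take $l=2$ and a subsequence along which $R\le R_0$. Let $u^0(x_1,x_2)\in[0,1]$ be continuous, equal to $1$ on the disc of radius $R_0$, and equal to $0$ outside the disc of radius $R_0+1$. Then $u_n(0,t)=1$ for all $t$. By comparison with shrinking cylinders, the solution of~\eqref{eq:MCF} vanishes for $t\ge(R_0+1)^2/2$.
\end{proof}

\section{The Critical Regime}\label{sec:critical}

In this section $d=2$ and $\eta\to\eta_0\in(0,\infty)$. To control ties, we assume that
\begin{equation}\label{eq:ties} k>0\text{ everywhere},\qquad\text{or}\qquad k=\mathbf 1_{[0,1]}. \end{equation}
The lattices $\Lambda_\nu=\sqrt\eta\,\diag(r^{1/2},r^{-1/2})\,O_\nu^T\Z^2$ no longer become dense, so the velocity must be found by averaging over many steps.

Let $\mathcal L$ be the space of planar lattices of covolume $\eta_0$, with its $SL_2(\R)$-invariant probability measure $\mu$. Convergence of lattices means convergence of suitable bases. We use two classical facts.
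\begin{itemize}
\item The shears $U_s(\zeta)=(\zeta_1,\zeta_2+s\zeta_1)$ act ergodically on $(\mathcal L,\mu)$~\cite{Moore}.
\item Expanding circles equidistribute~\cite{EM}: if $\nu$ is uniform on the unit circle, the law of $\sqrt{\eta_0/\eta}\,\Lambda_\nu$ converges weakly to $\mu$ as $r\to0$.
\end{itemize}

\subsection{Cell problem}\label{sec:cell}

Let $\Lambda\in\mathcal L$, and let $b:\R\to\R$ differ from a polynomial of degree at most two by a bounded function. The vote count for the function $\zeta_2+b(\zeta_1)$ at the point $(y,0)$ is
\[ \Sigma(b,y,\lambda)=\frac12\sum_{\zeta\in\Lambda}k(\abs{\zeta_1})\sum_\pm\sgn\big(b(y\pm\zeta_1)\pm\zeta_2-\lambda\big). \]
The inner sum vanishes unless $\abs{\zeta_2}\le C(1+\zeta_1^2)$, so the series converges absolutely. It is non-increasing in $\lambda$. Define
\[ S_+b(y)=\inf\{\lambda:\Sigma(b,y,\lambda)<0\},\qquad S_-b(y)=\sup\{\lambda:\Sigma(b,y,\lambda)>0\}. \]
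These operators depend on $\Lambda$, are monotone, and commute with the addition of constants.

If $P$ is a polynomial with $P''\equiv\kappa$, then
\begin{equation}\label{eq:cellbound} \abs{S_\pm P-P}\le C\abs\kappa, \end{equation}
with $C$ independent of $\Lambda$. For $\kappa=0$ this is immediate. For $\kappa\ne0$, write
\[ \Sigma=\sum_\zeta k(\abs{\zeta_1})\,\chi\big(\zeta_2+P'(y)\zeta_1,\ \tfrac\kappa2\zeta_1^2+P(y)-\lambda\big) \]
and repeat the count in Lemma~\ref{lem:speed} with $\lambda=P(y)\pm L^2\abs\kappa$ and $D=\{\abs{\zeta_1}\le s_0,\ \abs{\zeta_2+P'(y)\zeta_1}\le\abs\kappa\}$. In particular $S_\pm$ can be iterated. Write $b_\kappa(y)=\kappa y^2/2$.

\begin{lemma}[Effective Velocity]\label{lem:cell}
There are a non-decreasing function $g_{\eta_0}$, with $\abs{g_{\eta_0}(\kappa)}\le C\abs\kappa$, and a shear-invariant Borel set $\mathcal L_0\subset\mathcal L$ of full measure with the following properties. For $\Lambda\in\mathcal L_0$, the profile $k$ is continuous at $\abs{\zeta_1}$ for all $\zeta\in\Lambda\setminus\{0\}$, and for all $\kappa$,
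\begin{equation}\label{eq:effective}
\limsup_{j\to\infty}\frac{S_+^jb_\kappa(0)}{\beta j}\le g_{\eta_0}(\kappa+),\qquad
\limsup_{j\to\infty}\frac{S_-^jb_\kappa(0)}{\beta j}\ge g_{\eta_0}(\kappa-).
\end{equation}
Moreover $g_{\eta_0}(\kappa)=\eta_0\,g_1(\kappa/\eta_0)$.
\end{lemma}

\begin{proof}
Set
\[ g^\Lambda(\kappa)=\sup_{\tilde\kappa<\kappa}\ \limsup_{j\to\infty}\frac{S_+^jb_{\tilde\kappa}(0)}{\beta j}. \]
This is Borel in $\Lambda$, and non-decreasing and left-continuous in $\kappa$. By~\eqref{eq:cellbound} its modulus is at most $C\abs\kappa$.

Replacing $\Lambda$ by $U_s\Lambda$ has the same effect on $S_+^jb_\kappa(0)$ as replacing $b_\kappa(y)$ by $b_\kappa(y)+sy$. Since $b_\kappa(y)+sy\le b_{\kappa+\epsilon}(y)+s^2/(2\epsilon)$, we get $g^{U_s\Lambda}\le g^\Lambda$, and equality follows on using $-s$. By ergodicity at rational $\kappa$ and left-continuity, $g^\Lambda$ equals one function $g_{\eta_0}$ for almost every $\Lambda$. The continuity condition on $k$ is also shear-invariant, and it excludes only a countable union of null sets. Let $\mathcal L_0$ be the set where both conditions hold. The first inequality in~\eqref{eq:effective} is now clear. The scaling law follows by dividing $\zeta_2$, $b$ and $\lambda$ by $\eta_0$.

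For the second inequality, we show by induction that $S_+^jb_{\tilde\kappa}\le S_-^jb_\kappa$ when $\tilde\kappa<\kappa$. Suppose this holds for $j$, and denote the two functions by $\tilde b\le b$.

If $k>0$, consider the set
\[ \{\zeta:\tilde b(y+\zeta_1)<\lambda-\zeta_2<b(y+\zeta_1)\}. \]
Since $\tilde b-b_{\tilde\kappa}$ and $b-b_\kappa$ are bounded, it contains arbitrarily large discs, and hence a point of $\Lambda$. So $\Sigma(\tilde b,y,\lambda)<\Sigma(b,y,\lambda)$ for every $\lambda$, which gives $S_+\tilde b\le S_-b$.

If $k=\mathbf 1_{[0,1]}$, then $\Sigma$ is an odd integer for all but countably many $\lambda$. Thus $S_+=S_-$, and monotonicity suffices.
\end{proof}

\begin{lemma}[Consistency over Several Steps]\label{lem:transfer}
Let $(p_n,X)$ touch $v_n$ from above at $x_n$, with $p_n\to p\ne0$. Put $\nu_n=p_n/\abs{p_n}$ and $\kappa=F(p,X)/\abs p$. If $\Lambda_{\nu_n}\to\Lambda\in\mathcal L_0$, then for every $j$
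\[ \limsup\,r^{-2}(T^jv_n-v_n)(x_n)\le\abs p\,S_+^jb_\kappa(0). \]
For touching from below, the reverse inequality holds with $\liminf$ and $S_-$.
\end{lemma}

\begin{proof}
Let $W_{n,j}$ be the function $T^jf_n/(r^2\abs{p_n})$ in stretched coordinates, with $f_n$ as in~\eqref{eq:global}. The Hessians of $f_n$ are uniformly bounded, so $\abs{T^jf_n-f_n}\le Cjr^2$ by Lemma~\ref{lem:speed}. Consequently
\begin{equation}\label{eq:dominate} \abs{W_{n,j}(\zeta)-\zeta_2}\le C_j(1+\abs z^2/r^2). \end{equation}
It suffices to prove, by induction on $j$, that
\[ \limsup W_{n,j}(y^n)\le y_2+S_+^jb_\kappa(y_1)\qquad\text{whenever }y^n\to y\in\R^2. \]
This is clear for $j=0$. Assume it for $j$ and put $b=S_+^jb_\kappa$. Choose $\lambda>S_+b(y_1)$ outside the countable set $\{b(y_1+\zeta_1)+\zeta_2:\zeta\in\Lambda\}$. The vote count for $W_{n,j}$ at the point $y^n$ and level $y_2+\lambda$ is
\[ \sigma_n=\frac12\sum_{\zeta\in\Lambda_{\nu_n}}w(z)\sum_\pm\sgn\big(W_{n,j}(y^n\pm\zeta)-y_2-\lambda\big). \]
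By~\eqref{eq:dominate}, the inner sum vanishes unless $\abs{\zeta_2}\le C(1+\abs z^2/r^2)$. So the terms are bounded by $C\exp(-c\abs\zeta^{1/2})$.

Index the terms by $\Lambda$ using convergent bases. The weights tend to $k(\abs{\zeta_1})$. By the inductive hypothesis and the choice of $\lambda$, the upper limit of each sign is at most the corresponding sign in $\Sigma(b,y_1,\lambda)$. Fatou's lemma gives $\limsup\sigma_n\le\Sigma(b,y_1,\lambda)<0$. Hence $W_{n,j+1}(y^n)\le y_2+\lambda$ for large $n$, which completes the induction. The proof from below is the same with signs reversed.
\end{proof}

\subsection{Convergence to the effective flow}\label{sec:effective}

\begin{theorem}[Convergence (Critical)]\label{thm:critical}
Let $d=2$ and assume~\eqref{eq:weights} and~\eqref{eq:ties}. There is a non-decreasing function $g_1$, depending only on $k$, with the following properties.
\begin{enumerate}
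\item[(a)] Suppose that $h^2/r^3\to\eta_0\in(0,\infty)$ and that $u^0$ is continuous with compact support. Then $u_n$ converges locally uniformly to the unique solution of~\eqref{eq:G}, with $g(\kappa)=\eta_0g_1(\kappa/\eta_0)$, that has initial data $u^0$ and bounded spatial support.
\item[(b)] $g_1$ vanishes near $0$, and $g_1(\kappa)/\kappa\to1$ as $\abs\kappa\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $g=g_{\eta_0}$. By Lemma~\ref{lem:speed}, $T$ fixes affine functions, and hence continuous monotone functions of them. Comparison with these keeps the support of $u_n(\cdot,t)$ in a fixed disc. By Lemmas~\ref{lem:compare} and~\ref{lem:compact}, it remains to show that every subsequential limit is a solution.

For the subsolution property, it is enough to deduce $\alpha\le g(\kappa+)$ from~\eqref{eq:V1}--\eqref{eq:V2} with $A=\kappa\ne0$. Fix $\delta>0$. Call $s\in[-\delta,\delta]$ a \emph{contact slope} of $v_n$ if, for some $x\in B_\rho$,
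\[ v_n(x+z)-v_n(x)\le z_2+sz_1+\tfrac\kappa2z_1^2\qquad\text{for }\abs z\le\rho. \]
For $L>1$, let $E_n^L$ be the open $\abs\kappa Lr$-neighbourhood of the set of contact slopes, and let $\abs{E_n^L}$ be its Lebesgue measure.

\emph{Case 1: $\limsup\abs{E_n^L}>0$ for some $L$.} Along a subsequence, the directions of $(s,1)$ with $s\in E_n^L$ occupy at least a fraction $c>0$ of the circle. Choose a compact $\mathcal K\subset\mathcal L_0$ with $\mu(\mathcal K)>1-c$. By equidistribution, for large $n$ any given neighbourhood of $\mathcal K$ contains $\sqrt{\eta_0/\eta}\,\Lambda_\nu$ for one of these directions. So along a further subsequence we can choose such directions $\tilde\nu_n$ with $\Lambda_{\tilde\nu_n}$ converging to a point of $\mathcal K$.

There is a contact slope $s_n$ for which the direction $\nu_n$ of $(s_n,1)$ makes an angle $\theta=O(r)$ with $\tilde\nu_n$. With a suitable sign for $\theta$,
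\[ \Lambda_{\nu_n}=\begin{pmatrix}\cos\theta&-r\sin\theta\\ r^{-1}\sin\theta&\cos\theta\end{pmatrix}\Lambda_{\tilde\nu_n}. \]
Along a subsequence these matrices converge to a shear, and $s_n\to s$. Thus $\Lambda_{\nu_n}$ converges to a point of $\mathcal L_0$. Combine~\eqref{eq:V2} with Lemma~\ref{lem:transfer} for each $j$, and then use~\eqref{eq:effective}. This gives
\begin{equation}\label{eq:case1}
\alpha\le(1+s^2)^{1/2}\,g\big(\kappa(1+s^2)^{-3/2}+\big)\qquad\text{for some }\abs s\le\delta.
\end{equation}

This case always occurs when $\kappa<0$. To see this, let $x(a)$ maximise $v_n(x)-x_2-\frac\kappa2x_1^2-ax_1$ over $B_{2\rho}$. By~\eqref{eq:V1} there is $a_0>0$ such that $s(a)=a+\kappa x_1(a)$ is a contact slope for all $\abs a\le a_0$ and large $n$. Adding the maximality inequalities for two values of $a$ shows that $x_1(a)$ is non-increasing. Hence $a\mapsto s(a)$ does not decrease distances, and $\abs{E_n^L}\ge2a_0$.

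\emph{Case 2: $\kappa>0$ and $\abs{E_n^L}\to0$ for every $L$.} We flatten the test parabola at the contact slopes. Fix $L$. Let $\varphi_n(0)=0$, and let $\varphi_n'$ be the inverse function of
\[ s\mapsto\int_0^s\big(\kappa^{-1}+L\,\mathbf 1_{E_n^L}\big). \]
Then $0\le\varphi_n''\le\kappa$ almost everywhere, and $\varphi_n\to b_\kappa$ locally uniformly. So $v_n(x)-x_2-\varphi_n(x_1)$ attains its maximum over $B_{2\rho}$ at points $x_n\to0$. For large $n$, the slope $s_n$ of $\varphi_n$ there is a contact slope.

Within a distance $Lr$ of that point, $\varphi_n'$ stays in $E_n^L$, so $\varphi_n''\le1/L$. Therefore
\[ v_n(x_n+z)-v_n(x_n)\le z_2+s_nz_1+\frac{\abs z^2}L+\frac{\kappa\abs z^4}{L^2r^2} \]
for $\abs z\le\rho$, and by boundedness for all $z$ when $n$ is large. Lemma~\ref{lem:speed} and~\eqref{eq:V2} give $\alpha\le C(L^{-1}+\kappa L^{-2})$. Letting $L\to\infty$, we obtain $\alpha\le0\le g(\kappa+)$.

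If Case 2 occurs for some $\delta$, we are done. Otherwise let $\delta\to0$ in~\eqref{eq:case1}. The supersolution property is proved in the same way. One uses contact from below, the operator $S_-$ and the second inequality in~\eqref{eq:effective}, with the roles of $\kappa<0$ and $\kappa>0$ exchanged.

(b) Take $\eta_0=1$. Let $R_0$ bound the radius in Lemma~\ref{lem:pin}, and put $R_1=R_0+3$. Suppose that $c=g_1(1/R_1)>0$. Let $H$ be smooth and non-decreasing, with $H=-1$ on $(-\infty,-1]$ and $H=0$ on $[0,\infty)$. Then $H(\abs x+ct-R_1)$ is a subsolution until $t_1=(R_1-1)/c$. By Lemma~\ref{lem:compare}, the limit $u$ with the same initial data has $u(x,t_1)\ge0$ for $\abs x\ge1$. But Lemma~\ref{lem:pin} gives $u=-1$ on $B_2$ at all times. Hence $g_1(1/R_1)=0$. Using $-H$ gives $g_1(-1/R_1)=0$.

Finally, let $\eta_i\to0$. By Helly's theorem we may assume that $g_{\eta_i}$ converges pointwise to a non-decreasing function $g_*$. Let $u=H(\abs x^2/2+t)$, where now $H$ is any smooth function with compact support. This solves~\eqref{eq:MCF}. Let $u^{(i)}$ be the solution for $g_{\eta_i}$ with the same initial data.

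By (a), there is a scheme with $w(z)=k(\abs z/r)$, $h^2/r^3=\eta_i$ and $r\le1/i$ whose solution is within $1/i$ of $u^{(i)}$ on $B_i\times[0,i]$. Theorem~\ref{thm:converge} applies to this diagonal sequence, so $u^{(i)}\to u$ locally uniformly. Test $u^{(i)}$ with $u\pm(\abs{x-x_0}^4+(t-t_0)^2)$ near a point where $\nabla u\ne0$. In the limit,
\[ g_*(\kappa-)\le\kappa\le g_*(\kappa+)\qquad\text{for }\kappa=\kappa[u](x_0,t_0). \]
Every $\kappa\ne0$ arises in this way, so $g_*(\kappa)=\kappa$. Thus $\eta\,g_1(\pm1/\eta)\to\pm1$ as $\eta\to0$.
\end{proof}

\section{Examples}\label{sec:examples}

We check the hypotheses for the usual implementations, and show by an exact calculation that consistency can fail.

\subsection{Heat kernels}\label{sec:heat}

The sampled Gaussian $w(z)=e^{-\abs z^2/4\tau}$ satisfies~\eqref{eq:weights} and~\eqref{eq:ties} with $k(s)=e^{-s^2/4}$, $\beta=1$ and $r=\sqrt\tau$.

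One may instead solve the heat equation for a time $\tau$ with the nearest-neighbour Laplacian. With $a=\tau/h^2\to\infty$, the weights are $w(z)=\prod_{l=1}^dP_a(z_l/h)$, where
\[ P_a(j)=\sqrt{\frac a\pi}\int_{-\pi}^\pi e^{ij\xi-2a(1-\cos\xi)}\,d\xi. \]
Rescaling $\xi$ by $\sqrt a$ and using dominated convergence shows that $P_a(j)-e^{-j^2/4a}\to0$ uniformly in $j$. Shifting the contour by $\pm i/\sqrt a$ gives $P_a(j)\le Ce^{-\abs j/\sqrt a}$. So~\eqref{eq:weights} holds with the same profile.

For either kernel, take $\tau=h^\gamma$ with $0<\gamma<2$. The scheme converges to motion by mean curvature for all data exactly when $\gamma<4/3$. In the plane, $\gamma=4/3$ gives the flow of Theorem~\ref{thm:critical}, and $\gamma>4/3$ gives no motion.

\subsection{Median filter and majority vote}\label{sec:median}

Let $w$ be the indicator of $\{\abs z\le r\}$, so that $\beta=1/(2d+2)$. Then $T$ is the digital median filter, and on sets it is the majority vote. For a window of radius $K=r/h$ pixels and shapes of size $N=1/h$ pixels, we have $\eta=N/K^3$. Motion by mean curvature therefore holds throughout $K\ll N\ll K^3$, whereas the classical condition is $N\ll K^2$.

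Now let $d=2$ and $h>r^2$, and consider
\[ f(z)=z_2+\frac h{2r}z_1+\frac12z_1^2. \]
Within the window, $f$ has the sign of $z_2$ on every row with $z_2\ne0$, and the sign of $z_1$ on the row $z_2=0$. Hence $Tf(0)=0$, although $F(\nabla f,D^2f)(0)\to1$. The truncation error is of order one, and a single step suggests that the front is pinned. Theorem~\ref{thm:converge} shows that this has no effect on the limit as long as $h\ll r^{3/2}$.

\section{Conclusions}\label{sec:conclusions}

We showed that threshold dynamics on a grid converges to motion by mean curvature for all data precisely when $h\ll\tau^{3/4}$. The reason is that the nodes aligned with the front are well distributed for all normals outside well separated clusters, and monotonicity makes those clusters harmless. In the plane we also identified the limits at and beyond this threshold.

Two questions remain open. We have no formula for $g_1$, and we do not know whether it is continuous. For $d\ge3$, our proof of necessity uses cylinders, and we have not identified the limit when $r^{3/2}\lesssim h\lesssim r^{(d+1)/d}$. Bounded fronts may still move by mean curvature in part of that range.

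\end{document}
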